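\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\finex}{\hfill$\blacktriangle$}
\DeclareMathOperator{\conv}{conv}

\title{Which Theories Have Finite-Data Axioms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a fixed set of prizes, expected utility (EU) can be tested on any finite dataset by axioms that examine a bounded number of choices at a time. We prove a converse. An analytic parametric theory whose local utilities span at least three dimensions has such axioms only if it becomes EU after a recoding of the lotteries. Otherwise it has arbitrarily large anomalies, even when the analyst observes complete rankings. This happens for parametric prospect theory, weighted utility, and disappointment aversion as soon as there are four prizes. With stochastic choice, no theory in this class has axioms of bounded size.
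\end{abstract}

\section{Introduction}

This paper asks which theories of choice can be characterized on finite datasets by axioms of bounded size. Expected utility (EU) can. Building on \citet{Fishburn75}, \citet{LS} show that with $m$ prizes one axiom about $m$ pairwise choices detects every violation of EU, however large the dataset. Equivalently, no anomaly (minimal inconsistent dataset) has more than $m$ observations. They also axiomatize the dual theory of \citet{Yaari87}, by recoding lotteries so that it turns into EU. They conclude that their method depends on linearity and will probably be hard to extend to other theories.

We show that the obstacle lies in the theories themselves. In Section \ref{sec:setup} we introduce a class of parametric theories with no restriction on functional form beyond analyticity and nondegeneracy. Our main result (Theorem \ref{thm:main} in Section \ref{sec:det}) says that if the anomalies of such a theory have bounded size, then the theory is \emph{EU in disguise}: a single recoding of the alternatives turns all of its preferences into EU preferences, and the resulting Bernoulli utilities fill an open set. Conversely, a $k$-parameter theory of this kind has no anomalies larger than $k+1$ when its Bernoulli utilities range over a small convex set. Thus linearity, which is usually derived from an independence axiom, follows from the mere existence of finite-data axioms, whatever they say.

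In Section \ref{sec:stoch} we turn to choice frequencies. \citet{LS} find that their triangulation axioms characterize random EU on up to four observations, but not on five. Theorem \ref{thm:stoch} shows that no axioms of bounded size characterize the random version of any theory in our class.

Section \ref{sec:apps} contains applications. Theorem \ref{thm:main} comes with a test that can be run by differentiating the utility function. With four prizes, the test is failed by parametric cumulative prospect theory, by weighted utility, and by disappointment aversion. It is also failed by parametric models of subjective EU and of discounting in which both the weights and the utility function are unknown. For each of these models, a population of subjects who all obey the model can be nearly unanimous on a list of choices that together reject it.

Whether a theory has a finite universal axiomatization is a question that goes back to \citet{SS58}; see \citet{CES14} and \citet{Mononen24} for the related notion of empirical content. The classical negative results, such as those of \citet{SS58} and \citet{Titiev72}, treat one model at a time and let the number of unknowns grow with the data. We fix the number of unknowns and treat all models at once. \citet{Tversky67} characterizes polynomial models by a condition of unbounded size, which our result does not exclude. The largest size of an anomaly is a Helly number; in learning theory it governs the sample complexity of proper learning \citep{BHMZ20}. Many sufficient conditions for a finite Helly number are known \citep[e.g.,][]{GPPTW}. \citet{Dvoretzky55} proved a converse of Helly's theorem for affine images of compact sets. In our setting no affine structure is given, and the task is to construct one. The structure we obtain is the one assumed by \citet{CN91}, and is closely related to the intermediate preferences of \citet{Grandmont78}. The proofs are collected in the appendices.

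\section{Setup}\label{sec:setup}

The set of alternatives is an open convex set $X\subseteq\R^d$. The leading case is the set of full-support lotteries on $m=d+1$ prizes, but $X$ can also consist of acts or consumption streams. A \emph{theory} is a function $U:\Theta\times X\to\R$, where $U(\theta,\cdot)$ represents the preference $\succsim_\theta$ of an agent with parameter $\theta$.

A \emph{dataset} is a finite set of observations of the form $x\succ y$. A parameter $\theta$ \emph{rationalizes} it if $x\succ_\theta y$ for each observation. Given $V\subseteq\Theta$, a dataset is \emph{$V$-consistent} if some $\theta\in V$ rationalizes it. As in \citet{MR} and \citet{LS}, an \emph{anomaly} is an inconsistent dataset whose proper subsets are all consistent. Let
$$h(V):=\sup\{|D| : D\text{ is an anomaly for }V\}.$$

By an \emph{axiom of size $n$} we mean any rule that forbids certain configurations of at most $n$ observations. Its premise may be any relation among the alternatives involved. Independence has size two and transitivity has size three. A collection of axioms of size $n$ that is necessary and sufficient for $V$-consistency exists if and only if $h(V)\le n$.

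\begin{example}[Power utility]\label{ex:crra}
Let the prizes be $0,1,2,4$, and consider EU with $u(z)=z^\theta$ for $\theta\in(0,1)$. Put $t=2^\theta$, so that $u=(0,1,t,t^2)$. The utility difference between two lotteries is a polynomial in $t$ of degree at most two, and up to a positive factor every such polynomial arises. So one observation can say that $t$ lies inside a given interval, and another that it lies outside a given interval. One observation of the first kind, together with $N$ of the second kind whose intervals minimally cover the first, is an anomaly. Hence $h=\infty$, although there is only one parameter. If we enlarge the theory to $u=(0,1,t,s)$, each observation becomes a linear inequality in $(t,s)$, and Helly's theorem gives $h\le3$.\finex
\end{example}

One might suspect that large anomalies are caused by missing comparisons. We therefore also consider \emph{rankings}, that is, datasets that linearly order a finite set of alternatives. Let $r(V)$ be the supremum of the number of alternatives in a $V$-inconsistent ranking that becomes consistent when any one alternative is removed. An inconsistent ranking contains an anomaly, so $r(V)\le 2h(V)$.

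We write $\nabla$ for the gradient in $x$. For lotteries, $\nabla U(\theta,x)$ is the local utility function of \citet{Machina82}, up to an additive constant.

\begin{definition}\label{def:smooth}
A theory is \emph{smooth with $k$ parameters} if $\Theta$ is a connected real-analytic manifold of dimension $k\ge1$, the function $U$ is real-analytic, and
\begin{enumerate}[(i)]
\item $\nabla U$ never vanishes and all indifference sets are connected;
\item distinct parameters give distinct preferences.
\end{enumerate}
It is \emph{rich} if, for each $x$, the vectors $\{\nabla U(\theta,x):\theta\in\Theta\}$ span at least three dimensions.
\end{definition}

Indifference sets are automatically connected for continuous preferences on the simplex that are strictly monotone in first-order stochastic dominance.\footnote{Utility increases strictly along the broken line from the worst prize through $x$ to the best prize. Sending $x$ to the point of this line with a given utility level maps $X$ continuously onto the corresponding indifference set.} Richness requires at least four prizes. With four or more, it holds for every theory that nests monotone EU, and also in Example \ref{ex:crra}.

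A \emph{range} is a nonempty open set $V\subseteq\Theta$ with compact closure in $\Theta$. For EU, $\Theta$ is the sphere of normalized Bernoulli utilities and is itself a range. Results about ranges also apply to a noncompact $\Theta$ whenever some dataset $D_0$ is rationalized exactly by the parameters in a range $V$. Indeed, if $D$ is an anomaly for $V$, then $D\cup D_0$ contains an anomaly for $\Theta$, and any such anomaly contains $D$. In that case
\begin{equation}\label{eq:noncompact}
h(\Theta)\ge h(V).
\end{equation}

\section{Deterministic Choice}\label{sec:det}

Let $S^k$ be the unit sphere in $\R^{k+1}$.

\begin{definition}\label{def:disguise}
A smooth theory with $k$ parameters is \emph{EU in disguise} if there are an analytic map $F:X\to\R^{k+1}$ and a map $\phi:\Theta\to S^k$ such that, for all $\theta\in\Theta$ and $x,y\in X$,
$$x\succsim_\theta y\iff \ip{\phi(\theta)}{F(x)}\ge\ip{\phi(\theta)}{F(y)},$$
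and $\phi$ is an analytic diffeomorphism from an open dense set $\Theta^\circ\subseteq\Theta$ onto an open subset of $S^k$.
\end{definition}

On any compact set of alternatives, an affine change of coordinates makes $F(x)$ a lottery over $k+2$ artificial prizes and $\phi(\theta)$ a Bernoulli utility on those prizes. The dimension of $F$ matters: the theory must contain an open set of all EU preferences over the artificial prizes. The theory in Example \ref{ex:crra} is only a curve of EU preferences and does not qualify. The dual theory does qualify when its weighting function ranges over an open subset of a finite-dimensional affine space, such as the normalized polynomials of a given degree.

The disguise may be hard to see, because the parameters, the alternatives, and the utility scale of each agent can all be transformed nonlinearly. The next condition can be checked without finding these transformations. Let $v$ be a tangent vector to $\Theta$ at $\theta$. Call $(\theta,v)$ \emph{straight} if there is an analytic curve $\gamma$ with $\gamma(0)=\theta$ and $\gamma'(0)=v$ such that, for every $x$, the function $G_x(s):=\nabla U(\gamma(s),x)$ satisfies
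\begin{equation}\label{eq:straight}
G_x(0),\ G_x'(0),\ G_x''(0)\ \text{ are linearly dependent.}
\end{equation}
In words, as the parameter moves along $\gamma$, the local utility at each alternative stays in a plane, up to second order.

\begin{condition}[Flatness]\label{cond:flat}
There is a nonempty open set of pairs $(\theta,v)$, all of which are straight.
\end{condition}

\begin{theorem}\label{thm:main}
For a smooth and rich theory with $k$ parameters, the following are equivalent.
\begin{enumerate}[(a)]
\item The theory is EU in disguise.
\item $h(V)\le k+1$ for some range $V$.
\item $h(V)<\infty$ for some range $V$.
\item $r(V)<\infty$ for some range $V$.
\item The theory satisfies Flatness.
\end{enumerate}
Richness is needed only for the implication from (e) to (a).
\end{theorem}

So a theory that is not EU in disguise has arbitrarily large anomalies on \emph{every} range, however narrow, and observing complete rankings does not help. For a theory that is EU in disguise, the shape of the range still matters. The bound in (b) holds whenever $V\subseteq\Theta^\circ$ and $\phi(V)$ is a convex subset of an open hemisphere.

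The proof has two parts. The first finds a copy of Example \ref{ex:crra} inside any theory that violates Flatness. Choices that are close to indifference confine the parameter to a thin tube around a curve. If \eqref{eq:straight} fails along this curve, further choices can cut arbitrarily short pieces out of the tube. The second part shows that Flatness selects a cardinal scale for each preference, and that on this scale the utility functions solve a linear system of differential equations in $\theta$. The solutions of the system supply $F$ and $\phi$.

Richness cannot be dropped, as the following three-prize theory shows.

\begin{example}[Three prizes]\label{ex:three}
Let $x_1$ be the probability of avoiding the worst prize and $x_2$ the probability of the best one. For $\theta>0$ let $U(\theta,x)=x_1^{1+\theta}/(1+\theta)+x_2$. Then
$$U(\theta,x)-U(\theta,y)=x_2-y_2+\int_{y_1}^{x_1}s^\theta\,\dd s$$
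is monotone in $\theta$, so $h(V)\le2$ for every interval $V$. If this theory were EU in disguise, the marginal rate of substitution at any $x$ with $DF(x)\ne0$ would be a ratio of linear functions of $\phi(\theta)\in\R^2$. Any two such rates would then be fractional-linear functions of each other. But the rate is $x_1^\theta$, so the rate at $x_1=c^2$ is the square of the rate at $x_1=c$.\finex
\end{example}

\section{Stochastic Choice}\label{sec:stoch}

A \emph{stochastic dataset} is a finite list of triples $(x_i,y_i,\varrho_i)$, where $\varrho_i$ is the frequency with which $x_i$ is chosen over $y_i$. It is \emph{$V$-consistent} if there is a Borel probability measure $\mu$ on $V$ that gives probability zero to ties on the listed pairs and satisfies $\varrho_i=\mu\{\theta:x_i\succ_\theta y_i\}$ for all $i$. Here even linearity does not bound the size of anomalies.

\begin{theorem}\label{thm:stoch}
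Fix a smooth and rich theory and a range $V$. For every $n$ there is a stochastic dataset that is not $V$-consistent, although any $n$ of its observations are.
\end{theorem}

By Theorem \ref{thm:main}, only theories that are EU in disguise need a separate argument. For them we use many questions on which one preference in the range is indifferent. Frequencies close to one half can be matched on any $n$ of these questions, but the theory has too few types to match them on all questions at once.

In particular, with four prizes, no axioms of bounded size characterize random EU. An analogous fact is known for unrestricted random utility as the number of alternatives grows \citep{Fishburn90}. Theorem \ref{thm:stoch} shows that restricting the population to a rich parametric family never removes the problem.

\section{Applications}\label{sec:apps}

\subsection{Theories with weights and utilities}

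Many theories have the form
\begin{equation}\label{eq:bilinear}
U(\theta,x)=\sum_{j=1}^d a_j(\theta)\,w(\theta,x_j),
\end{equation}
where $X\subseteq I^d$ for an open interval $I$, the functions $a_j>0$ are analytic, and $w$ is analytic on $\Theta\times I$ with a positive derivative in its second argument. In subjective EU, the $a_j$ are probabilities and $w$ is utility. In discounted utility, the $a_j$ are discount factors. In rank-dependent utility on prizes $z_1<\dots<z_m$, the coordinate $x_j$ is the probability of a prize above $z_j$, the weight $a_j$ is $u(z_{j+1})-u(z_j)$, and $w$ is the probability weighting function.

\begin{proposition}\label{prop:bilinear}
Suppose that a smooth theory has the form \eqref{eq:bilinear} with $d\ge3$, and that $r(V)<\infty$ for some range $V$. Then either the ratios $a_i/a_j$ do not depend on $\theta$, or $w(\theta,\cdot)$ does not depend on $\theta$ up to positive affine transformations.
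\end{proposition}

For rank-dependent utility, the analyst must therefore fix either the weighting function or the utility function. These are the two cases that \citet{LS} treat, in the form of EU and the dual theory. No smooth parametrization in which both functions vary has axioms of bounded size.

\subsection{Three alternatives to expected utility}

Consider the following models on prizes $0=z_1<\dots<z_m$.
\begin{enumerate}[(1)]
\item Cumulative prospect theory \citep{TK92} with $u(z)=z^\alpha$ and the weighting function $w(t)=\exp(-(-\log t)^\beta)$ of \citet{Prelec98}, where $\alpha,\beta>0$.
\item Weighted utility \citep{Chew83}: $U=\sum_jp_jb_ju_j/\sum_jp_jb_j$, where $0=u_1<\dots<u_m=1$, all $b_j>0$, and $b_1=b_m=1$.
\item Disappointment aversion \citep{Gul91}: $U$ solves $U=\sum_jp_ju_j-\beta\sum_jp_j\max\{U-u_j,0\}$, where $0=u_1<\dots<u_m=1$ and $\beta>0$.
\end{enumerate}

\begin{corollary}\label{cor:models}
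Let $m\ge4$. Each of these models has $r(V)=h(V)=\infty$ for every range $V$. When all lotteries on the $m$ prizes are available, each also has arbitrarily large anomalies with its parameters unrestricted.
\end{corollary}

This bears on the automatic generation of anomalies. The adversarial procedure of \citet{MR} searches over datasets of a given size. For EU on $m$ prizes, sizes up to $m$ exhaust all anomalies. For these three models, no finite list of sizes does.

\subsection{Anomalies created by aggregation}

Experiments often report the choices made by a large majority of subjects and ask whether one agent could have made them all. Call a range $V$ \emph{safe} if there is an $\varepsilon>0$ with the following property: for every finite population with parameters in $V$, any dataset whose observations are each shared by more than a fraction $1-\varepsilon$ of the population is $V$-consistent.

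\begin{corollary}\label{cor:safe}
A smooth and rich theory has a safe range if and only if it is EU in disguise.
\end{corollary}

For any other such theory, the consensus choices can violate the theory even though every subject obeys it and $99.9\%$ of them agree on each question. The link between supermajority rules and minimal inconsistent sets is known \citep{NP07,DL07}. What Theorem \ref{thm:main} adds is that linearity in parameters, which \citet{CN91} assume in their study of supermajority rule, is necessary for consistent aggregation in this sense.

\section{Conclusion}

Within the class of smooth and rich theories, finite-data axioms of bounded size single out expected utility up to a recoding of the alternatives, and they never exist for stochastic choice.

These results concern the size of axioms. They leave room for axiom schemes of unbounded length and for direct numerical tests of a representation. The large anomalies we construct involve choices near indifference, so approximate tests may behave better. We have not classified theories that fail richness, that are not analytic, or that allow intransitive preferences.

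Appendix \ref{app:det} proves Theorem \ref{thm:main}, Appendix \ref{app:stoch} proves Theorem \ref{thm:stoch}, and Appendix \ref{app:apps} proves the results of Section \ref{sec:apps}.

\appendix
\section*{Appendices}

\section{Proofs in the Deterministic Case}\label{app:det}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate. We prove (a)$\Rightarrow$(b), (d)$\Rightarrow$(e), and (e)$\Rightarrow$(a).

\subsection{Preliminary Results}

We work in local coordinates on $\Theta$. Subscripts on $U$ denote derivatives in $\theta$: for $u,v\in\R^k$ we write $U_v$ and $U_{uv}$ for directional derivatives, and $U_i$ for the $i$th partial derivative.

We often use the following standard facts. Consider a possibly infinite linear system in finitely many unknowns, whose coefficients are analytic functions on a connected manifold. Its minors are analytic. So its rank is maximal on an open dense set, and a bound on the rank that holds on a nonempty open set holds everywhere. Near a point of maximal rank, Cramer's rule gives an analytic basis of the solutions of the homogeneous system. It also gives an analytic solution of an inhomogeneous system that is solvable there.

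\begin{lemma}\label{lem:gradient}
If $W:X\to\R$ is analytic and $\nabla W=\lambda\nabla U(\theta,\cdot)$ for a function $\lambda\ge0$ that is not identically zero, then $W$ represents $\succsim_\theta$.
\end{lemma}

\begin{proof}
Indifference sets are connected submanifolds, so $W$ is constant on each of them. Thus $W=H\circ U(\theta,\cdot)$ for a function $H$ on an open interval, and $H$ is analytic because $\nabla U\neq0$. Its derivative is nonnegative and not identically zero, so $H$ is strictly increasing.
\end{proof}

Call $\theta$ \emph{regular} if there is no $v\ne0$ such that $\nabla U_v(\theta,x)$ is a multiple of $\nabla U(\theta,x)$ for every $x$.

\begin{lemma}\label{lem:regular}
The regular parameters form an open dense set.
\end{lemma}

\begin{proof}
The equations $\nabla U\wedge\nabla U_v=0$, one for each $x$, form a linear system in $v$. If its maximal rank were less than $k$, it would have a nonvanishing analytic solution $v(\theta)$ on some open set. Along an integral curve of this vector field, $\nabla U/|\nabla U|$ is constant at every $x$. By Lemma \ref{lem:gradient} the preference is constant along the curve, contrary to Definition \ref{def:smooth}(ii).
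\end{proof}

\begin{lemma}\label{lem:local}
Let $V$ be a range, $\theta\in V$, and $K$ a neighborhood of $\theta$. There is a dataset $D_0$ that is rationalized by $\theta$ and by no parameter in $V\setminus K$. It can be chosen so that the values of $U(\theta,\cdot)$ on its alternatives are distinct and avoid any given finite set.
\end{lemma}

\begin{proof}
Let $\theta'\neq\theta$. There are $x,y$ such that one of the two parameters weakly prefers $x$ and the other strictly prefers $y$. Moving $x$ slightly along the gradient of the first makes the disagreement strict, and it then persists near $\theta'$. Since $\overline V\setminus\operatorname{int}K$ is compact, there is a dataset rationalized by $\theta$ such that every parameter in this set strictly reverses one of its observations. By compactness again, both properties survive small perturbations of the alternatives. This gives the last claim.
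\end{proof}

The next lemma says that a connected analytic family of hyperplanes cuts out an open set of lines, modulo its common kernel.

\begin{lemma}\label{lem:cheb}
Let $\xi$ be an analytic map from an open convex set $Q\subseteq\R^n$ to the linear forms on $\R^k$. Let $S$ be the common kernel of its values, and suppose that $j:=k-\dim S\ge1$. There are an analytic arc $q(\tau)$ in $Q$ and a nonempty open set of vectors $v\notin S$ for each of which $\tau\mapsto\xi(q(\tau))v$ has $j-1$ simple zeros, at which the forms $\xi(q(\tau))$ are linearly independent. The common kernel of these $j-1$ forms is $\R v+S$. Moreover, any given nonconstant analytic function $\ell$ on $Q$ can be made strictly monotone along the arc.
\end{lemma}

\begin{proof}
Choose $j$ points at which the values of $\xi$ are independent, and two points at which $\ell$ differs. Take a polynomial arc in $Q$ passing close enough to all of them. Along it $\ell$ is nonconstant, and the functions $\tau\mapsto\xi(q(\tau))v$ form a $j$-dimensional space of analytic functions. Hence there is a point where the Wronskian of this space and the derivative of $\ell\circ q$ are both nonzero.

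Restrict the arc to a short interval around that point. Then no nonzero function in the space has $j$ zeros, counted with multiplicity. Otherwise Rolle's theorem and a limit over shrinking intervals would give a nonzero function vanishing to order $j$ at the point. In particular, the forms at any $j$ distinct points of the arc are independent. Choose $j-1$ distinct points and a vector $v\notin S$ annihilated by the forms at these points. These zeros must be simple, so they persist for nearby $v$. The claim about the kernel follows by counting dimensions.
\end{proof}

\subsection{Proof that (a) implies (b)}

Let $V\subseteq\Theta^\circ$ be a range such that $\phi(V)$ is a convex subset of an open hemisphere, for instance a small cap. Central projection identifies $\phi(V)$ with a convex subset of $\R^k$. The parameters that rationalize $x\succ y$ correspond to the convex subset defined by $\ip{\phi}{F(x)-F(y)}>0$. By Helly's theorem, finitely many convex sets in $\R^k$ have a common point if every $k+1$ or fewer of them do. Hence $h(V)\le k+1$.\qed

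\subsection{Proof that (d) implies (e)}

\begin{lemma}\label{lem:tube}
Let $V$ be a range and $\theta\in V$. Let $x_i\in X$ and $e_i\in\R^d$ for $i=1,\dots,k-1$, with the numbers $U(\theta,x_i)$ distinct. Suppose that the functions $f_i(\theta'):=\ip{\nabla U(\theta',x_i)}{e_i}$ vanish at $\theta$ and have independent differentials there. Let $\gamma$ be a regular analytic parametrization of their common zero set near $\theta=\gamma(0)$. If $r(V)<\infty$, then $\gamma$ satisfies \eqref{eq:straight} for every $x$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:straight} fails at some alternative, and fix $N$. It then fails on an open set. So it fails at points $y_0,\dots,y_N$ whose utilities under $\theta$ differ from each other and from those of the $x_i$.

\emph{Step 1: one inequality can remove any short interval.} Let $y$ be one of the $y_j$. Because $G_y(0),G_y'(0),G_y''(0)$ are independent, the functions $s\mapsto\ip{G_y(s)}{c}$, $c\in\R^d$, include functions $g_l(s)=s^l+O(s^3)$ for $l=0,1,2$. On a small interval $[-s_0,s_0]$ we have $g_0>0$, the ratio $t=g_1/g_0$ is strictly increasing in $s$, and $g_2/g_0=t^2+O(t^3)$ is strictly convex in $t$. Subtract a chord from this convex function and multiply by $g_0$. We find that for any $-s_0\le a<b\le s_0$ there is a $c$ such that $\ip{G_y(s)}{c}$ is negative on $(a,b)$ and positive on $[-s_0,s_0]\setminus[a,b]$. Take one $s_0$ that works for $y_0,\dots,y_N$.

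\emph{Step 2: an inconsistent system of inequalities.} Let $n_i=\nabla U(\theta,x_i)$. Choose a compact neighborhood $K\subseteq V$ of $\theta$ on which $\ip{\nabla U(\cdot,x_i)}{n_i}>0$ for all $i$, and in which every common zero of the $f_i$ belongs to $\gamma([-s_0,s_0])$. Take $D_0$ from Lemma \ref{lem:local}, in such a way that $\theta$ strictly ranks the set $P$ consisting of the $x_i$, the $y_j$, and the alternatives in $D_0$. Choose $0<\delta\le s_0/2$ such that, for $0\le s\le\delta$, the parameter $\gamma(s)$ lies in $K$ and ranks $P$ as $\theta$ does.

For $j=1,\dots,N$ let $s_j=(j-\frac12)\delta/N$, and let $I_j$ be the open interval with center $s_j$ and radius $2\delta/(3N)$. These intervals cover $[0,\delta]$, and $s_l\notin\overline{I_j}$ for $l\in\{1,\dots,N\}\setminus\{j\}$. By Step 1 we can choose $c_j$ so that, on $[-s_0,s_0]$, the function $\ip{G_{y_j}(s)}{c_j}$ is negative on $I_j$ and positive outside $\overline{I_j}$. Similarly, choose $c_0$ so that $\ip{G_{y_0}(s)}{c_0}$ is positive on $(0,\delta)$ and negative outside $[0,\delta]$. Consider the following system in $\theta'$:
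\begin{equation}\label{eq:system}
\begin{aligned}
|f_i(\theta')|&\le\varepsilon\ip{\nabla U(\theta',x_i)}{n_i}, && i=1,\dots,k-1,\\
\ip{\nabla U(\theta',y_j)}{c_j}&\ge0, && j=0,\dots,N.
\end{aligned}
\end{equation}
For $\varepsilon=0$, a solution in $K$ would be a point $\gamma(s)$ with $s\in[0,\delta]$ and $s$ in no $I_j$. So there is none. By compactness there is none for some $\varepsilon>0$, which we now fix. On the other hand, for each $j\ge1$ the parameter $\gamma(s_j)$ satisfies all the inequalities strictly, except the one involving $y_j$.

\emph{Step 3: an inconsistent ranking.} For small $\sigma>0$ put $x_i^\pm=x_i+\sigma(e_i\pm\varepsilon n_i)$ and $y_j^+=y_j+\sigma c_j$. Rank $P$ as $\theta$ does. Then insert $x_i^+$ immediately above $x_i$, insert $x_i^-$ immediately below $x_i$, and insert $y_j^+$ immediately above $y_j$.

Difference quotients converge to directional derivatives uniformly on $K$. So for small $\sigma$, no parameter in $K$ satisfies all the comparisons $x_i^+\succ x_i\succ x_i^-$ and $y_j^+\succ y_j$. No parameter in $V\setminus K$ rationalizes $D_0$. The ranking is therefore $V$-inconsistent. For small $\sigma$, however, $\gamma(s_j)$ rationalizes the ranking with $y_j^+$ removed, for each $j\ge1$. Every inconsistent subranking thus contains $y_1^+,\dots,y_N^+$, and $r(V)\ge N$. Since $N$ was arbitrary, $r(V)=\infty$.
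\end{proof}

Now suppose that $r(V)<\infty$, and take a regular $\theta_0\in V$. Let $\pi_{\theta,x}$ be the orthogonal projection onto $\nabla U(\theta,x)^\perp$. For $(x,e)\in X\times\R^d$ define the linear form
$$\xi_\theta(x,e)v:=\ip{\nabla U_v(\theta,x)}{\pi_{\theta,x}e}.$$
It is the differential at $\theta$ of the function $\theta'\mapsto\ip{\nabla U(\theta',x)}{\pi_{\theta,x}e}$, which vanishes at $\theta$.

By regularity, the values of $\xi_{\theta_0}$ have common kernel $\{0\}$. Apply Lemma \ref{lem:cheb} with $\ell(x,e)=U(\theta_0,x)$, and let $v_0$ be one of the vectors it provides. Simple zeros, linear independence, and distinctness of utilities all persist under perturbation. So for every $(\theta,v)$ near $(\theta_0,v_0)$ we obtain functions $f_1,\dots,f_{k-1}$ as in Lemma \ref{lem:tube} whose differentials have common kernel $\R v$. Parametrize their zero curve so that $\gamma'(0)=v$. By Lemma \ref{lem:tube}, the pair $(\theta,v)$ is straight.\qed

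\subsection{Proof that (e) implies (a): the local representation}

The argument is analogous to the characterization of projectively flat systems of paths \citep{Douglas28}, but uses no results from that theory. We shrink neighborhoods finitely many times without comment.

If $w=\gamma''(0)$, condition \eqref{eq:straight} reads $\nabla U\wedge\nabla U_v\wedge\nabla(U_{vv}+U_w)=0$ for all $x$. This is a linear system in $w$. By Flatness, there is a nonempty open set $\mathcal G$ of pairs $(\theta,v)$ on which it has an analytic solution $w=\Gamma(\theta,v)$.

\paragraph{Step 1: three independent gradients.}
Let $E(\theta,x)$ be the span of $\nabla U,\nabla U_1,\dots,\nabla U_k$. We claim that $\dim E\ge3$ somewhere. Suppose not. Take $(\theta,v)\in\mathcal G$ with $\theta$ regular and $v\ne0$, and an $x$ at which $\nabla U$ and $\nabla U_v$ are independent. For all nearby $(\theta',v')$, straightness gives $\nabla U_{v'v'}\in E(\theta',x)$. By polarization, every $\nabla U_{ij}$ lies in $E(\theta',x)$. So the $\theta$-derivatives of a basis of $E(\cdot,x)$ lie in $E(\cdot,x)$, and this plane is constant near $\theta$. By analyticity it contains $\nabla U(\theta',x)$ for all $\theta'\in\Theta$, contrary to richness.

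Thus $\nabla U\wedge\nabla U_v\wedge\nabla U_u$ is not identically zero, and so it is nonzero on a dense set of $(\theta,v,u,x)$. We can therefore choose a vector $u_0$ and convex neighborhoods $\Theta_0\ni\theta_0$, $O\ni v_0$, and $X_0\ni x_0$, with $\Theta_0\times O\subseteq\mathcal G$, on which
\begin{equation}\label{eq:three}
\nabla U,\ \nabla U_v,\ \nabla U_{u_0}\ \text{ are linearly independent.}
\end{equation}

\paragraph{Step 2: a second-order equation.}
Complete $(U,U_v)$ to a system of coordinates for $x$ that depends analytically on $(\theta,v)$. Straightness says that $U_{vv}+U_\Gamma$ does not depend on the remaining coordinates. Hence there is a function $B(\theta,v,t,s)$, analytic on a product of convex neighborhoods, with
\begin{equation}\label{eq:B}
U_{vv}+U_{\Gamma(\theta,v)}=B(\theta,v,U,U_v).
\end{equation}
Let $D_u$ denote differentiation in the argument $v$ in direction $u$. Replace $v$ by $v+\tau u$ in \eqref{eq:B} and differentiate three times at $\tau=0$. The term $U_{vv}$ is quadratic in $v$ and drops out. With $C(u):=D_u^3\Gamma$ we get
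\begin{equation}\label{eq:cubic}
U_{C(u)}=D_u^3B+3(D_u^2B_s)\,U_u+3(D_uB_{ss})\,U_u^2+B_{sss}\,U_u^3,
\end{equation}
where the coefficients are evaluated at $(\theta,v,U,U_v)$.

Fix $(\theta,v)$. Let $\pi_x$ be the orthogonal projection onto $\{\nabla U,\nabla U_v\}^\perp$, and define $\xi(x,e)u:=\ip{\nabla U_u}{\pi_xe}$ on $X_0\times\R^d$. The common kernel $S$ of these forms consists of the $z$ for which $U_z$ is locally a function of $(U,U_v)$. By \eqref{eq:three}, $S\ne\R^k$. By \eqref{eq:cubic}, $U_{C(u)}$ is a function of $(U,U_v,U_u)$, so
$$\xi(x,e)u=0\implies\xi(x,e)C(u)=0.$$
Lemma \ref{lem:cheb} then gives a nonempty open set of $u\notin S$ for which $C(u)=\kappa u+z$, with $\kappa\in\R$ and $z\in S$.

For such a $u$, the functions $U,U_v,U_u$ are part of a coordinate system on some open subset of $X_0$. There the left side of \eqref{eq:cubic} is $\kappa U_u$ plus a function of $(U,U_v)$. Comparing powers of $U_u$ gives $B_{sss}=0$, $D_uB_{ss}=0$, and $3D_u^2B_s=\kappa$. The last equation implies $\partial_tD_u^2B_s=0$. By analyticity, the identities
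$$B_{sss}=0,\qquad D_uB_{ss}=0,\qquad \partial_tD_u^2B_s=0$$
hold for all $(t,s)$ and all $u$. Since $(\theta,v)$ was arbitrary,
$$B=\alpha(\theta,t)s^2+\beta(\theta,v,t)s+\chi(\theta,v,t),\qquad\text{with $D_u^2\beta$ independent of $t$.}$$

Now differentiate \eqref{eq:B} twice in direction $u$ at $v=v_0$:
$$2U_{uu}+U_{D_u^2\Gamma}=2\alpha U_u^2+2(D_u\beta)U_u+(D_u^2\beta)U_{v_0}+D_u^2\chi.$$
Neither $D_u^2\Gamma$ nor $D_u^2\beta$ depends on $x$. Polarizing, we obtain for \emph{all} $u,v\in\R^k$
\begin{equation}\label{eq:pde}
U_{uv}=U_{A(u,v)}+\alpha\,U_uU_v+b_uU_v+b_vU_u+c_{uv}.
\end{equation}
Here $A$ is a symmetric bilinear map into $\R^k$ that depends only on $\theta$. The number $\alpha$, the linear form $u\mapsto b_u$, and the symmetric bilinear form $(u,v)\mapsto c_{uv}$ are analytic functions of $(\theta,t)$, evaluated at $t=U$.

\paragraph{Step 3: the cardinal scale.}
Choose an analytic $H(\theta,t)$ with $H_t>0$ and $H_{tt}=-\alpha H_t$, and put $\tilde U=H(\theta,U)$. By the chain rule and \eqref{eq:pde}, the coefficient of $U_uU_v$ in $\tilde U_{uv}$ is $H_{tt}+\alpha H_t=0$. Substituting $H_tU_u=\tilde U_u-H_u$, we see that $\tilde U$ satisfies an equation of the form \eqref{eq:pde} with the same $A$ and with $\alpha=0$. It also satisfies \eqref{eq:three}. In Step 4 we write $U$ for $\tilde U$, and a prime denotes $\partial_t$.

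\paragraph{Step 4: the equation is linear.}
Fix $\theta$ and a connected component $L$ of a level set of $U(\theta,\cdot)$ in $X_0$. Let $\mathcal W$ be the span of the restrictions of $1,U_1,\dots,U_k$ to $L$. By \eqref{eq:pde}, each $U_{uv}$ restricts to an element of $\mathcal W$. Differentiating \eqref{eq:pde} in $\theta$ in direction $w$ and restricting to $L$ gives
$$U_{uvw}\equiv b_u'U_vU_w+b_v'U_uU_w\pmod{\mathcal W}.$$
The left side is symmetric in $v$ and $w$. So the function $g:=b_v'U_w-b_w'U_v\in\mathcal W$ satisfies $gU_u\in\mathcal W$ for all $u$. Multiplication by $g$ therefore maps the finite-dimensional space $\mathcal W$ to itself. Since $1\in\mathcal W$, the function $g$ satisfies a nonzero polynomial equation with constant coefficients. As $L$ is connected, $g$ is constant. For $(v,w)$ near $(v_0,u_0)$, this and \eqref{eq:three} force $b_v'=b_w'=0$. Hence $b'=0$.

Thus $b$ depends only on $\theta$ and can be absorbed into $A$:
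\begin{equation}\label{eq:pde2}
U_{uv}=U_{A(u,v)}+c_{uv}(\theta,U).
\end{equation}
Compute $U_{vvw}$ in two ways, from $U_{vv}$ and from $U_{vw}$, and use \eqref{eq:pde2} to eliminate second derivatives. The result is
$$c_{vv}'U_w-c_{vw}'U_v=U_{Rw}+(\text{a function of }\theta,v,w,\text{ and }U),$$
where $R$ is a linear operator on $\R^k$ that depends only on $(\theta,v)$. At any $x\in X_0$, by \eqref{eq:three}, we can choose $e$ orthogonal to $\nabla U$ and $\nabla U_v$ such that the linear form $\zeta(w):=\ip{\nabla U_w}{e}$ is nonzero. Differentiating the last display in $x$ in direction $e$ gives $c_{vv}'\zeta=\zeta\circ R$. So $c_{vv}'(\theta,U(\theta,x))$ is an eigenvalue of $R$ for every $x$. Being continuous on $X_0$, it does not depend on $x$. By polarization the same is true of every $c'_{ij}$. Taking gradients in \eqref{eq:pde2} and restoring the tilde, we conclude that
\begin{equation}\label{eq:linear}
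\nabla\tilde U_{ij}=\sum_lA_{ij}^l(\theta)\nabla\tilde U_l+c_{ij}'(\theta)\nabla\tilde U.
\end{equation}

\paragraph{Step 5: integration.}
Let $Y(\theta,x)$ be the matrix with columns $\nabla\tilde U,\nabla\tilde U_1,\dots,\nabla\tilde U_k$. By \eqref{eq:linear}, $\partial Y/\partial\theta_i=Y\Lambda_i(\theta)$ for analytic matrices $\Lambda_i$ that do not depend on $x$. In the standard basis $\mathbf e_0,\dots,\mathbf e_k$ of $\R^{k+1}$ we have $\Lambda_i\mathbf e_0=\mathbf e_i$. Solving this linear equation along segments from $\theta_0$ gives $Y(\theta,x)=Y(\theta_0,x)T(\theta)$, where $T$ is analytic, $T(\theta_0)$ is the identity, and $\partial_iT(\theta_0)=\Lambda_i(\theta_0)$.

Put $\psi(\theta)=T(\theta)\mathbf e_0$ and $F^0(x)=(\tilde U,\tilde U_1,\dots,\tilde U_k)(\theta_0,x)$. Then, in terms of the original $U$,
\begin{equation}\label{eq:localrep}
DF^0(x)^{\top}\psi(\theta)=H_t\,\nabla U(\theta,x)\qquad\text{on }\Theta_0\times X_0.
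\end{equation}
Since $\psi(\theta_0)=\mathbf e_0$ and $\partial_i\psi(\theta_0)=\mathbf e_i$, we may assume that $\psi/|\psi|$ is a diffeomorphism from $\Theta_0$ onto an open subset of $S^k$.

\subsection{Proof that (e) implies (a): the global representation}

\begin{lemma}\label{lem:matrix}
Let $\Theta_1\subseteq\Theta$ be nonempty, open, and connected. Let $\psi:\Theta_1\to\R^{k+1}\setminus\{0\}$ be analytic, with $\psi/|\psi|$ a local diffeomorphism. Fix $x$, and let $M$ be a nonzero matrix with $M\psi(\theta)=\lambda(\theta)\nabla U(\theta,x)$ on $\Theta_1$ for some scalars $\lambda(\theta)$. Then $M$ has rank at least three, $\lambda$ never vanishes, and $M$ is the only such matrix up to scale.
\end{lemma}

\begin{proof}
The values of $\psi$ span $\R^{k+1}$, so $\lambda\neq0$ on some open set. The range of $M$ contains $\nabla U(\theta,x)$ for $\theta$ in that set, and by analyticity for all $\theta$. By richness the rank is at least three.

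Suppose that $\lambda(\theta_1)=0$, and let $n=\nabla U(\theta_1,x)$. For $\theta$ near $\theta_1$, the equation $\ip{M\psi(\theta)}{n}=0$ implies $\lambda(\theta)=0$, and hence $M\psi(\theta)=0$. So $M$ vanishes near $\psi(\theta_1)$ on the subspace $\{\nu:\ip{M\nu}{n}=0\}$, which has codimension at most one. This contradicts the bound on the rank. Finally, some nontrivial combination of any two such matrices has $\lambda=0$ at a given point, and is therefore the zero matrix.
\end{proof}

\paragraph{Step 6: extension to all alternatives.}
The equations $M\psi(\theta)\wedge\nabla U(\theta,x)=0$, one for each $\theta\in\Theta_0$, form a linear system in the $d\times(k+1)$ matrix $M$ with coefficients analytic in $x$. By \eqref{eq:localrep} it has a nonzero solution for $x\in X_0$, and hence for every $x\in X$. By Lemma \ref{lem:matrix} the solutions always form a line, and we can normalize $\lambda(\theta_0,x)=1$. This gives an analytic $M(x)$ on $X$, of rank at least three, with
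$$M(x)\psi(\theta)=\lambda(\theta,x)\nabla U(\theta,x)\quad\text{and}\quad\lambda>0\qquad\text{on }\Theta_0\times X.$$

View the columns of $M$ as one-forms $\omega_0,\dots,\omega_k$. We find a common integrating factor, by a device familiar from the study of linear families of integrable forms \citep{Cerveau02,Barbosa26}. On $X_0$, uniqueness and \eqref{eq:localrep} give $\omega_i=e^{g_0}\dd F_i^0$ for one function $g_0$. So the linear equations
$$\dd\omega_i=\eta\wedge\omega_i,\qquad i=0,\dots,k,$$
have the solution $\eta=\dd g_0$ on $X_0$. The map $\eta\mapsto(\eta\wedge\omega_i)_i$ is injective at every $x\in X$, because $M(x)$ has rank at least two. The augmented matrix has rank $d$ on $X_0$, and hence at most $d$ everywhere. Thus the equations have a unique analytic solution $\eta$ on $X$. It is closed on $X_0$, and so on $X$.

Since $X$ is convex, $\eta=\dd g$ for an analytic function $g$. The forms $e^{-g}\omega_i$ are closed, so they equal $\dd F_i$ for analytic functions $F_i$ on $X$. We have found $F:X\to\R^{k+1}$ with $DF^\top=e^{-g}M$.

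\paragraph{Step 7: extension to all parameters.}
Let $N_\theta$ be the space of $\nu\in\R^{k+1}$ such that $DF(x)^\top\nu\wedge\nabla U(\theta,x)=0$ for all $x$. It contains $\psi(\theta)$ for $\theta\in\Theta_0$.

We claim that $N_{\theta_0}=\R\psi(\theta_0)$. Otherwise $N_{\theta_0}$ contains $\psi(\theta')$ for some $\theta'\ne\theta_0$ arbitrarily close to $\theta_0$. Then $\nabla U(\theta',\cdot)$ is everywhere a multiple of $\nabla U(\theta_0,\cdot)$. The factor never vanishes and is positive at $x_0$, so it is positive. By Lemma \ref{lem:gradient} the two parameters give the same preference, a contradiction.

Choose $k$ of the scalar equations defining $N_\theta$ that are independent at $\theta_0$, and let $\Psi(\theta)$ be the vector of their signed maximal minors. The map $\Psi$ is analytic on all of $\Theta$, and near $\theta_0$ it is a nonzero multiple of $\psi$. By analyticity, $\Psi(\theta)\in N_\theta$ for all $\theta$. The set $\Theta^\circ$ on which $\Psi,\partial_1\Psi,\dots,\partial_k\Psi$ are independent contains $\theta_0$, so it is open and dense.

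For $\theta\in\Theta^\circ$, Lemma \ref{lem:matrix} shows that $DF(x)^\top\Psi(\theta)$ is a nonzero multiple of $\nabla U(\theta,x)$ at every $x$. The sign of the factor is constant in $x$ and locally constant in $\theta$. Let $\phi=\pm\Psi/|\Psi|$, with the sign that makes the factor positive. By Lemma \ref{lem:gradient}, $\ip{\phi(\theta)}{F}$ represents $\succsim_\theta$. So $\phi$ is injective on $\Theta^\circ$. It is also a local diffeomorphism, and hence a diffeomorphism onto an open subset of $S^k$.

For $\theta\notin\Theta^\circ$, let $\phi(\theta)$ be a limit point of $\phi(\theta_n)$, where $\theta_n\in\Theta^\circ$ and $\theta_n\to\theta$. Then $DF^\top\phi(\theta)=\lambda\nabla U(\theta,\cdot)$ with $\lambda\ge0$. If $\lambda$ vanished identically, the unit vector $\phi(\theta)$ would belong to $N_{\theta_0}=\R\psi(\theta_0)$. This is impossible because $DF^\top\psi(\theta_0)\ne0$. By Lemma \ref{lem:gradient}, $\ip{\phi(\theta)}{F}$ represents $\succsim_\theta$ in this case too. This completes the proof of Theorem \ref{thm:main}.\qed

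\section{Proofs in the Stochastic Case}\label{app:stoch}

We prove Theorem \ref{thm:stoch}. If the theory is not EU in disguise, Theorem \ref{thm:main} gives a deterministic anomaly with more than $n$ observations. Assigning frequency one to each of them gives the required dataset.

Suppose that the theory is EU in disguise. Fix $\theta_0\in V\cap\Theta^\circ$ and $x_0$ with $DF(x_0)\ne0$. By Lemma \ref{lem:matrix}, $DF(x_0)$ has rank at least three. So it has rank at least two on the tangent space of the indifference set of $\theta_0$ through $x_0$. For any $N$ we can therefore choose $x_1,\dots,x_N$ in this indifference set such that the vectors $q_i=F(x_i)-F(x_0)$ are pairwise linearly independent. They are all orthogonal to $\phi(\theta_0)$.

Let $\mathcal Y\subseteq\{-1,1\}^N$ consist of the vectors $(\operatorname{sign}\ip{\nu}{q_i})_i$, $\nu\in\R^{k+1}$, that have no zero entry. Each is produced by a parameter in $V$, because $\phi(\theta_0)+\varepsilon\nu$ gives the same signs as $\nu$ for every $\varepsilon>0$. Hence the dataset $(x_i,x_0,\varrho_i)_{i\le N}$ is $V$-consistent if and only if $(2\varrho_i-1)_i\in\conv\mathcal Y$.

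The set $\mathcal Y$ is symmetric about the origin. Since the hyperplanes $q_i^\perp$ are distinct, for each $i$ it contains two vectors $y,y'$ that differ only in coordinate $i$. So $\conv\mathcal Y$ contains the vectors $\pm(y-y')/2$, which are the signed unit vectors. It thus contains every vector of $\ell^1$-norm at most one. Consequently, for any $\sigma\in\{-1,1\}^N$, any $n$ observations of the dataset with $2\varrho_i-1=\sigma_i/n$ are consistent.

On the other hand, $N$ hyperplanes divide $\R^{k+1}$ into at most $(N+1)^{k+1}$ regions, which bounds $|\mathcal Y|$. If $\sigma$ is drawn uniformly, Hoeffding's inequality gives $\Pr(\ip{\sigma}{y}\ge N/n)\le e^{-N/(2n^2)}$ for each $y\in\mathcal Y$. For large $N$ there is thus a $\sigma$ with $\ip{\sigma}{y}<N/n$ for all $y\in\mathcal Y$. Since $\ip{\sigma}{\sigma/n}=N/n$, the vector $\sigma/n$ is not in $\conv\mathcal Y$.\qed

\section{Proofs for the Applications}\label{app:apps}

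A dot denotes differentiation along a curve $\gamma$ at $s=0$.

\subsection{Proof of Proposition \ref{prop:bilinear}}

By the implication (d)$\Rightarrow$(e), which does not use richness, the theory satisfies Flatness. Let $(\theta,v)$ be straight, with curve $\gamma$. Put $A_j=\log a_j$ and $g(\theta,t)=\log\partial_tw(\theta,t)$. Divide the $j$th coordinate of each vector in \eqref{eq:straight} by $\partial U/\partial x_j$. The three coordinates become
$$1,\qquad P_j(x_j):=\dot A_j+\dot g(x_j),\qquad Q_j(x_j):=\ddot A_j+\ddot g(x_j)+P_j(x_j)^2.$$
So the $d$ points $(P_j(x_j),Q_j(x_j))$ are collinear. This holds on $X$, and by analyticity on $I^d$.

Suppose that $\dot g$ is not constant, and let $C_j$ be the curve $t\mapsto(P_j(t),Q_j(t))$. Take distinct $i,j,l$. Given any point of $C_j$, choose a point of $C_l$ with a different first coordinate. The line through these two points contains all of $C_i$, and $C_i$ lies on at most one line. So all the curves lie on a single line $Q=\lambda P+\mu$. Subtracting its equations for $i$ and $j$ at a common argument $t$ gives
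$$\ddot A_i-\ddot A_j+(\dot A_i-\dot A_j)\big(\dot A_i+\dot A_j+2\dot g(t)\big)=\lambda(\dot A_i-\dot A_j).$$
Since $\dot g$ is not constant, $\dot A_i=\dot A_j$.

Therefore $(\dot A_i-\dot A_j)(\dot g(t)-\dot g(t'))=0$ for all $i,j,t,t'$ on an open set of pairs $(\theta,v)$. Each factor is an analytic function on the tangent bundle of $\Theta$, which is connected. So either all the first factors vanish identically or all the second factors do. These are the two cases in the proposition.\qed

\subsection{Proof of Corollary \ref{cor:models}}

\paragraph{Prospect theory.}
The model has the form \eqref{eq:bilinear} with $d=m-1\ge3$. A preference determines the marginal rates of substitution $a_iw'(x_i)/(a_jw'(x_j))$ on $X$, and by analyticity on $(0,1)^d$. Setting $x_1=x_2$ recovers $a_2/a_1=(z_3/z_2)^\alpha-1$, and hence $\alpha$. The rates then determine $w'$ up to scale, and hence $w$ and $\beta$. So the theory is smooth. Both $a_2/a_1$ and $w$ vary with the parameter, and Proposition \ref{prop:bilinear} gives $r(V)=\infty$.

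\paragraph{Weighted utility.}
Write $U=\ip{a}{p}/\ip{b}{p}$ with $a_j=b_ju_j$. The indifference sets are the intersections of $X$ with the hyperplanes $(a-tb)^\perp$. They determine the span of $a$ and $b$, and the normalization then determines $a$ and $b$. So the theory is smooth.

We show that $(\theta,v)$ is not straight if $a,b,\dot a,\dot b$ are linearly independent. Since $U$ is homogeneous of degree zero in $p$, we may use the slice $\ip{b(\theta)}{p}=1$ as coordinates. There
$$\dot U=\ip{\dot a-U\dot b}{p},\qquad \ddot U=\ip{\ddot a-U\ddot b}{p}-2\dot U\ip{\dot b}{p}.$$
On an indifference set $\{U=t\}$, the function $\dot U$ is affine and nonconstant, so $\nabla U$ and $\nabla\dot U$ are independent. Choose $e$ with $\ip{a}{e}=\ip{b}{e}=0$, $\ip{\dot a}{e}=t$, and $\ip{\dot b}{e}=1$. In direction $e$, both $U$ and $\dot U$ are constant, while $\ddot U$ has slope $\ip{\ddot a-t\ddot b}{e}-2\dot U$. This slope is nonzero somewhere on the indifference set, so \eqref{eq:straight} fails.

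The vectors $\dot a$ and $\dot b$ can be any vectors that vanish in the first and last coordinates. Since $m\ge4$, the four vectors are independent for a dense set of pairs $(\theta,v)$. So Flatness fails and $r(V)=\infty$.

\paragraph{Disappointment aversion.}
Restrict the parameters to a convex range containing $\overline V$. Restrict the lotteries to the full-support lotteries with $p_1>1-\eta$, where $\eta>0$ is smaller than $u_2$ throughout this range. Then $U<u_2$, and $U=\ip{a}{p}/\ip{b}{p}$ with $a=u$ and $b=(1+\beta,1,\dots,1)$. In the span of $a$ and $b$, the vector $b$ is the only one whose last $m-1$ entries equal one, and $a$ is the only one with first entry zero and last entry one. So the restricted theory is smooth.

If $\dot\beta\ne0$, the vectors $a,b,\dot b$ span the same three-dimensional space as $u$, $(1,\dots,1)$, and $(1,0,\dots,0)$. The last two vectors, together with all possible values of $\dot a$, span $\R^m$. Since $m\ge4$, a generic $\dot a$ lies outside that space. By the previous argument $r(V)=\infty$ on the restricted domain, and hence on the full domain.

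\paragraph{Unrestricted parameters.}
Let $t(p)$ be the probability of $z_m$ in the lottery on $\{z_1,z_m\}$ that is indifferent to $p$. Two observations confine $t(p)$ to an arbitrarily short interval. Let $t_j$ and $t_j'$ be its values at the sure prize $z_j$ and at the even mixture of $z_j$ and $z_1$. By \eqref{eq:noncompact}, it suffices to check that the parameter is given by a continuous formula in these numbers for $1<j<m$.

For prospect theory, $\alpha\log(z_m/z_j)=(-\log t_j)^\beta$, and the equations for $j=2,3$ can be solved for $(\alpha,\beta)$. For weighted utility, $t_j=u_j$ and $t_j'=b_ju_j/(1+b_j)$. For disappointment aversion, put $o(t)=(1-t)/t$. Then $1/u_j=1+(1+\beta)o(t_j)$ and $o(t_j')=1+(2+\beta)o(t_j)$.\qed

\subsection{Proof of Corollary \ref{cor:safe}}

By Theorem \ref{thm:main}, it suffices to show that $V$ is safe if and only if $h(V)<\infty$. Suppose that $h(V)\le n$, and take $\varepsilon=1/n$. Any $n$ observations that are each shared by more than a fraction $1-\varepsilon$ of the population are all shared by some member. So a dataset of such observations contains no anomaly.

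Conversely, take an anomaly with $n$ observations. For each observation, choose a parameter in $V$ that rationalizes the others. In the resulting population of $n$ agents, each observation is shared by a fraction at least $1-1/n$. If $n$ can be arbitrarily large, $V$ is not safe.\qed

\end{document}
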